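\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large On the density of the supremum of the solution to the linear stochastic heat equation: a proof by deterministic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dalang and Pu proved smoothness and Gaussian-type upper bounds for two densities attached to the linear stochastic heat equation. One is the joint density of the solution and the supremum of its time increments, and the other is the density of the supremum over a rectangle that starts at time zero. We give a short proof of these results, without Malliavin calculus. The event that the supremum exceeds a given level is split according to the last time strip in which this level is exceeded. For each piece, a change of level amounts to a deterministic shift of the noise. The Cameron--Martin formula then gives one estimate, from which both the smoothness and the upper bounds follow.
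\end{abstract}

\noindent{\it Abbreviated title: Density of a supremum by deterministic shifts}

\section{Introduction and main results}\label{s1}

By a theorem of Tsirelson \cite{Tsi75}, the law of the supremum of a bounded centered Gaussian random field has a density, apart from a possible atom at the left end of its support. This density may have jumps, so any further regularity has to come from the particular field.

For processes with smooth paths, higher differentiability was obtained by Aza\"{\i}s and Wschebor \cite{AzW01}. For rough paths, Florit and Nualart \cite{FlN95} introduced a criterion of local nondegeneracy in Malliavin calculus and applied it to the Brownian sheet. Their criterion was used for fractional Brownian motion by Lanjri Zadi and Nualart \cite{LaN03}, and for the linear stochastic heat equation by Dalang and Pu \cite{DaP20}, who also obtained Gaussian-type upper bounds. Dalang, Nualart and Pu \cite{DNP25} developed this method further to prove sharp upper bounds on hitting probabilities for the nonlinear equation. For the existence of a density of the supremum in the nonlinear case, see Karali, Stavrianidi, Tzirakis and Zoubouloglou \cite{KSTZ26}.

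The purpose of this paper is to give a simpler proof of the main results of \cite{DaP20}. They concern the equation
\begin{equation}\label{she}
\frac{\partial u}{\partial t}(t,x)=\frac{\partial^2u}{\partial x^2}(t,x)+\dot W(t,x),\qquad t>0,\ x\in[0,1],\qquad u(0,\cdot)=0,
\end{equation}
where $\dot W$ is space-time white noise and the boundary conditions are of Neumann or Dirichlet type. Writing $G$ for the corresponding Green kernel, $u$ is the continuous version of the centered Gaussian field $\int_0^t\int_0^1G(t-r,x,v)\,W(dr,dv)$. The only estimate on $u$ that we take from the literature is the classical one \cite{Wal86,BMS95}: for each $T>0$,
\begin{equation}\label{incr}
\E[(u(t,x)-u(s,y))^2]\leq C_T\,(|t-s|^{1/2}+|x-y|),\qquad s,t\in[0,2T],\ x,y\in[0,1].
\end{equation}

Throughout, $J$ is a compact subinterval of $[0,1]$ in the Neumann case, and of $]0,1[$ in the Dirichlet case. For $s_0\geq0$, $\delta_1>0$ and $[y_0,y_0+\delta_2]\subset J$, put
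\begin{gather*}
F_1=u(s_0,y_0),\qquad F_2=\sup_{t\in[s_0,s_0+\delta_1]}\big(u(t,y_0)-u(s_0,y_0)\big),\qquad F=(F_1,F_2),\\
M_0=\sup_{(t,x)\in[0,\delta_1]\times[y_0,y_0+\delta_2]}u(t,x).
\end{gather*}
We begin with the qualitative statement.

\begin{theorem}\label{th1}
\begin{itemize}
\item[(a)] Let $s_0\geq0$, $y_0\in J$ and $\delta_1>0$. Then $F_2>0$ a.s., and $F_2$ has a $C^\infty$ density $p_{F_2}$ on $]0,\infty[$. If $s_0>0$, then $F$ has a $C^\infty$ density $p$ on $\R\times\,]0,\infty[$.
\item[(b)] Let $\delta_1,\delta_2>0$ and $[y_0,y_0+\delta_2]\subset J$. Then $M_0>0$ a.s., and $M_0$ has a $C^\infty$ density $p_0$ on $]0,\infty[$.
\end{itemize}
\end{theorem}

\noindent Its proof is in Section \ref{s4}. The next three statements, proved in Section \ref{s5}, bound these densities.

\begin{theorem}\label{th2}
Let $I\subset\,]0,\infty[$ be a compact interval. There is $c=c(I,J)$ such that, whenever $(s_0,y_0)\in I\times J$, $0<\delta_1\leq\max I$, $z_1\in\R$ and $z_2\geq\delta_1^{1/4}$,
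\[
p(z_1,z_2)\leq\frac{c}{\delta_1^{1/4}}\exp\Big(-\frac{z_2^2}{c\,\delta_1^{1/2}}\Big)\,(|z_1|^{-1/4}\wedge1)\exp(-z_1^2/c).
\]
\end{theorem}

\begin{cor}\label{cor}
Under the same conditions, $p_{F_2}(z_2)\leq c\,\delta_1^{-1/4}\exp(-z_2^2/(c\,\delta_1^{1/2}))$ for some $c=c(I,J)$.
\end{cor}

\begin{theorem}\label{th3}
Let $T>0$. There is $c=c(T,J)$ such that, whenever $0<\delta_1\leq T$, $\delta_2>0$, $[y_0,y_0+\delta_2]\subset J$ and $z\geq(\delta_1^{1/2}+\delta_2)^{1/2}$,
\[
p_0(z)\leq\frac{c}{\sqrt{\delta_1^{1/2}+\delta_2}}\exp\Big(-\frac{z^2}{c\,(\delta_1^{1/2}+\delta_2)}\Big).
\]
\end{theorem}

These statements contain Theorems 1.1, 1.2, 1.5 and Corollary 1.3 of \cite{DaP20}. The smallness conditions placed there on $\delta_1$ and $\delta_2$ are not needed, and in the Neumann case the bounds hold up to the boundary.

Let us describe the idea, for $M_0$. If some deterministic shift of the noise raised $u$ by $1$ on the whole rectangle, then the Cameron--Martin formula would show at once that $\P\{M_0>z\}$ is smooth in $z$. No such shift exists, because $u(0,\cdot)=0$. In \cite{DaP20}, this obstacle is overcome by means of a random direction, built from H\"older norms of $u$. Here we split $\{M_0>z\}$ according to the last strip $t_{n+1}<t\leq t_n$ in which $u$ exceeds $z$, where $t_n$ is of order $n^{-2}$. The $n$th event does not involve the times before $t_{n+1}$, so a deterministic shift does exist for it. The norm of this shift is of order $n$, while the probability of the event is exponentially small in $n$. The series can therefore be differentiated term by term, any number of times. We need no criterion of local nondegeneracy, no Malliavin derivative or Skorohod integral, no Garsia--Rodemich--Rumsey functional, and no uniqueness of the maximizer.

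Several ingredients are borrowed. The study of Gaussian suprema along deterministic directions is classical; see Pitt and Tran \cite{PiT79} and Lifshits \cite{Lif82}. Balancing an approximation error against the growing cost of an integration by parts is the method of Fournier and Printems \cite{FoP10} and of Bally and Caramellino \cite{BaC17}. The closest instance known to us is due to Gonz\'alez C\'azares, Kohatsu-Higa and Mijatovi\'c \cite{GKM}, who treat the supremum of a stable process by a multilevel sum, with an integration by parts at each level. From \cite{DaP20} we keep the construction of directions by applying the heat operator to a product of cutoff functions, as well as the way in which the tails of $F_1$ and of the supremum enter the final bound.

\section{Elements of Gaussian analysis}\label{s2}

Let $\HH=L^2([0,\infty[\,\times[0,1])$, with norm $\|\cdot\|$. For $h\in\HH$, let $W(h)$ be its Wiener integral, and set
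\[
\mathcal E(h)=e^{W(h)-\|h\|^2/2},\qquad
\hat h(t,x)=\E[u(t,x)W(h)]=\int_0^t\!\int_0^1G(t-r,x,v)h(r,v)\,dv\,dr .
\]
The function $\hat h$ is continuous by \eqref{incr}. The {\em Cameron--Martin formula} (see \cite[Theorem 14.1]{Jan97}) states that for every measurable set $B$ of continuous paths,
\begin{equation}\label{cm}
\P\{u+\hat h\in B\}=\E[1_{\{u\in B\}}\,\mathcal E(h)].
\end{equation}
Its right-hand side is easy to differentiate.

\begin{lemma}\label{diff}
Let $A$ be an event and $h,h'\in\HH$. Then $\psi(a,b)=\E[1_A\,\mathcal E(ah+bh')]$ is $C^\infty$ on $\R^2$, and for integers $j,k\geq0$,
\[
|\partial_a^j\partial_b^k\psi(0,0)|\leq C_{j,k}\,\|h\|^j\,\|h'\|^k\,\P(A)^{1/2},
\]
where $C_{j,k}$ depends only on $j$ and $k$.
\end{lemma}

\begin{proof}
Gaussian variables have all exponential moments, so we may differentiate under the expectation. After rescaling $a$ and $b$, each of $h,h'$ is a unit vector or zero. The derivative of $\mathcal E(ah+bh')$ at the origin is a polynomial, depending only on $j$ and $k$, in $W(h)$, $W(h')$ and the scalar products of $h,h'$. Its $L^2(\Omega)$-norm is thus at most $C_{j,k}$, and the Cauchy--Schwarz inequality concludes.
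\end{proof}

We also use the {\em Dudley--Borell bound} in the following form. There is a universal constant $C$ such that, if $Z$ is a continuous centered Gaussian field on $[0,1]^2$ with $Z(0,0)=0$ and $\E[(Z(t,x)-Z(s,y))^2]\leq\rho\,(|t-s|^{1/2}+|x-y|)$, then
\begin{equation}\label{db}
\P\{\sup Z>z\}\leq C\exp(-z^2/(C\rho)),\qquad z>0.
\end{equation}
Indeed, one may take $\rho=1$. The covering numbers for the canonical metric are then $O(\epsilon^{-6})$, so Dudley's theorem bounds $m=\E[\sup Z]$ by a universal constant, and Borell's inequality gives $\P\{\sup Z>m+\lambda\}\leq e^{-\lambda^2/4}$ for $\lambda>0$; see \cite[Theorems 1.3.3 and 2.1.1]{AdT07}.

\section{Preliminaries}\label{s3}

We treat $F_2$ and $M_0$ together. Fix $T>0$, $s_0\in[0,T]$, $\delta_1\in\,]0,T]$ and $\delta_2\geq0$ with $K:=[y_0,y_0+\delta_2]\subset J$. Define
\[
X(t,x)=u(s_0+t,x)-u(s_0,x),\qquad M=\sup_{[0,\delta_1]\times K}X,\qquad \delta=\delta_1^{1/2}+\delta_2 .
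\]
Then $M=F_2$ when $\delta_2=0$, and $M=M_0$ when $s_0=0$. From now on, $C$ stands for constants that depend only on $T$, on $J$ and on the orders of the derivatives under consideration.

For $n\geq1$, put $t_n=(\delta/n)^2$ and
\[
S_n=\sup\{X(t,x):\ t_n<t\leq\delta_1,\ x\in K\},\qquad\text{with }\sup\emptyset=-\infty .
\]
We have $S_1=-\infty$ because $t_1\geq\delta_1$, and $S_n\uparrow M$ because $X$ is continuous. This gives the disjoint union
\begin{equation}\label{dec}
\{M>z\}=\bigcup_{n\geq1}A_n(z),\qquad A_n(z):=\{S_n\leq z<S_{n+1}\}.
\end{equation}

\begin{lemma}\label{tail}
For $n\geq1$ and $z>0$, we have $\P(A_n(z))\leq C\,n\exp(-nz^2/(C\delta))$.
\end{lemma}

\begin{proof}
On $A_n(z)$, the field $X$ exceeds $z$ somewhere in $[0,t_n\wedge\delta_1]\times K$. This set is the union of $n$ (possibly degenerate) rectangles $[0,t_n\wedge\delta_1]\times[y,y+\delta_2/n]$, and $X(0,y)=0$. Parametrize each rectangle affinely by $[0,1]^2$. By \eqref{incr}, the bound \eqref{db} applies to each of them with $\rho=C\delta/n$. Add these $n$ bounds.
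\end{proof}

Next we construct the shifts.

\begin{lemma}\label{shift}
\begin{itemize}
\item[(a)] For each $n\geq1$, there is $h_n\in\HH$ with $\|h_n\|\leq Cn\,\delta^{-1/2}$ such that, for $x\in K$,
\[
\hat h_n(s_0,x)=0,\qquad\text{and}\qquad \hat h_n(s_0+t,x)=1\quad\text{if }t_{n+1}\leq t\leq\delta_1 .
\]
\item[(b)] If $s_0>0$, there is $h_0\in\HH$ with $\|h_0\|\leq Cs_0^{-1/2}$ such that $\hat h_0=1$ on $[s_0,s_0+\delta_1]\times K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth function on $[0,\infty[\,\times[0,1]$ that vanishes at $t=0$ and satisfies the boundary conditions. By Duhamel's formula,
\begin{equation}\label{duh}
h=1_{\{t\leq s_0+\delta_1\}}\,(\partial_t-\partial_x^2)\varphi\quad\text{satisfies}\quad\hat h=\varphi\ \text{ on }[0,s_0+\delta_1]\times[0,1].
\end{equation}
Fix a smooth function $f:\R\to[0,1]$, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. In the Neumann case, let $\chi\equiv1$. In the Dirichlet case, fix $\chi\in C_c^\infty(]0,1[)$ equal to $1$ on $J$.

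For (b), take $\varphi(t,x)=f(t/s_0)\chi(x)$ in \eqref{duh}. Then $\|h_0\|^2\leq C(s_0^{-1}+1)\leq C/s_0$.

For (a), choose $\ell\in\{\delta,2\delta,4\delta\}$ such that $]\ell,2\ell[$ contains neither $y_0$ nor $1-y_0$; this is possible because the three intervals are disjoint. Let
\[
g(x)=\chi(x)\,f(2-|x-y_0|/\ell).
\]
By the choice of $\ell$, the second factor has derivative zero at $x=0$ and $x=1$, so $g$ satisfies the boundary conditions in both cases. Moreover, $g$ is smooth, equals $1$ on $K$, and vanishes outside an interval of length $16\delta$. Since $\delta\leq T^{1/2}+1$, we have $|g|\leq C$ and $|g''|\leq C\delta^{-2}$. Now take $\varphi(t,x)=f((t-s_0)/t_{n+1})\,g(x)$ in \eqref{duh}. The resulting $\hat h_n$ has the required values, and
\[
\|h_n\|^2\leq\frac{C}{t_{n+1}}\int_0^1g^2\,dx+2\delta_1\int_0^1(g'')^2\,dx\leq C\Big(\frac{\delta}{t_{n+1}}+\frac{\delta_1}{\delta^3}\Big)\leq\frac{Cn^2}{\delta}.\qedhere
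\]
\end{proof}

The last lemma of this section serves only to exclude an atom at $0$. Its proof is a standard mixing argument.

\begin{lemma}\label{pos}
We have $M>0$ a.s.
\end{lemma}

\begin{proof}
For $0<t\leq\delta_1$, let $\sigma_t^2$ be the variance of $X(t,y_0)$. For every $h\in\HH$,
\begin{equation}\label{cov}
\E[X(t,y_0)W(h)]=\hat h(s_0+t,y_0)-\hat h(s_0,y_0).
\end{equation}
Lemma \ref{shift}(a), with $(t,0,1)$ in place of $(\delta_1,\delta_2,n)$, provides an $h$ of norm at most $Ct^{-1/4}$ for which \eqref{cov} equals $1$. Hence $\sigma_t\geq t^{1/4}/C$. Put $Z_t=X(t,y_0)/\sigma_t$.

If $h$ is smooth with compact support in $]0,\infty[\,\times\,]0,1[$, and is extended by $0$ to negative times, then $\hat h(s,y_0)=\int_0^{2T}\!\int_0^1G(r,y_0,v)h(s-r,v)\,dv\,dr$ is Lipschitz in $s\in[0,2T]$. By \eqref{cov}, $\E[Z_tW(h)]=O(t^{3/4})$. These variables $W(h)$ are dense in the closed subspace $W(\HH)$ of $L^2(\Omega)$, and the $Z_t$ are unit vectors of this subspace. Therefore $Z_t\to0$ weakly in $L^2(\Omega)$ as $t\downarrow0$.

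On the event $A=\{M\leq0\}$ we have $Z_t\leq0$. Since $Z_t$ is standard normal, $\P\{|Z_t|\leq\eta\}\leq\eta$ for each $\eta>0$, and so
\[
\eta\,(\P(A)-\eta)\leq\E[1_A|Z_t|]=-\E[1_AZ_t]\longrightarrow0\qquad\text{as }t\downarrow0 .
\]
Thus $\P(A)\leq\eta$ for every $\eta>0$.
\end{proof}

\section{Smoothness of the densities}\label{s4}

Consider the tail functions
\[
\Psi(z)=\P\{M>z\},\qquad \Phi^\pm(z_1,z_2)=\P\{\pm F_1>z_1,\ M>z_2\}.
\]
With $C_0$ equal to four times the constant of Lemma \ref{tail}, set
\[
\Sigma_k(z)=\delta^{-k/2}\sum_{n\geq1}n^{k+1}\exp\Big(-\frac{nz^2}{C_0\,\delta}\Big),
\]
which is finite for every $z>0$. The following estimate is the core of the proof.

\begin{prop}\label{main}
Let $j,k\geq0$ be integers.
\begin{itemize}
\item[(a)] If $s_0>0$, then $\Phi^\pm$ is $C^\infty$ on $\R\times\,]0,\infty[$, and on this set
\[
|\partial_1^j\partial_2^k\Phi^\pm(z_1,z_2)|\leq C\,s_0^{-j/2}\,\P\{\pm F_1>z_1\}^{1/4}\,\Sigma_k(z_2).
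\]
\item[(b)] For every $s_0\in[0,T]$, the function $\Psi$ is $C^\infty$ on $]0,\infty[$, and $|\Psi^{(k)}(z)|\leq C\,\Sigma_k(z)$ there.
\end{itemize}
\end{prop}

\begin{proof}
(a) Fix the sign. Let $B_n=\{\pm F_1>z_1\}\cap A_n(z_2)$ and $\Phi_n(z_1,z_2)=\P(B_n)$, so that $\Phi^\pm=\sum_{n\geq1}\Phi_n$ by \eqref{dec}.

By Lemma \ref{shift}, adding $\pm a\hat h_0$ to $u$ adds $a$ to $\pm F_1$ and does not change $S_n$ or $S_{n+1}$. Adding $b\hat h_n$ to $u$ adds $b$ to both $S_n$ and $S_{n+1}$ and does not change $F_1$. (This is also true of suprema equal to $-\infty$.) Hence \eqref{cm} gives
\begin{equation}\label{key}
\Phi_n(z_1-a,z_2-b)=\E[1_{B_n}\,\mathcal E(\pm ah_0+bh_n)],\qquad a,b\in\R .
\end{equation}
By Lemma \ref{diff}, $\Phi_n$ is $C^\infty$. We have $\P(B_n)^{1/2}\leq\P\{\pm F_1>z_1\}^{1/4}\,\P(A_n(z_2))^{1/4}$, so Lemmas \ref{diff}, \ref{tail} and \ref{shift} show that for $z_2>0$,
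\[
|\partial_1^j\partial_2^k\Phi_n(z_1,z_2)|\leq C\,s_0^{-j/2}\,(n\,\delta^{-1/2})^k\,\P\{\pm F_1>z_1\}^{1/4}\,n^{1/4}\exp\Big(-\frac{nz_2^2}{C_0\,\delta}\Big).
\]
For all $j,k$ and all $\epsilon>0$, these bounds are summable in $n$, uniformly on $\R\times[\epsilon,\infty[$. The series $\sum_n\Phi_n$ may thus be differentiated term by term, and (a) follows.

(b) Omit $F_1$ and $h_0$. Then \eqref{key} reads $\P(A_n(z-b))=\E[1_{A_n(z)}\,\mathcal E(bh_n)]$, and the same argument applies with $j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Choose $T\geq\max(s_0,\delta_1)$. Lemma \ref{pos} gives $M>0$ a.s. By Proposition \ref{main}, $M$ has the $C^\infty$ density $-\Psi'$ on $]0,\infty[$, and for $s_0>0$ the vector $(\pm F_1,M)$ has the $C^\infty$ density $\partial_1\partial_2\Phi^\pm$ on $\R\times\,]0,\infty[$. Take $\delta_2=0$ for (a) and $s_0=0$ for (b).
\end{proof}

\begin{remark}
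The proof also yields a formula for the density of $M$, in which only Wiener integrals of deterministic functions appear: $-\Psi'(z)=\sum_{n\geq1}\E[1_{A_n(z)}W(h_n)]$ for $z>0$.
\end{remark}

\section{Gaussian-type upper bounds on the densities of $F$ and $M_0$}\label{s5}

If $z\geq\delta^{1/2}$, then $nz^2/\delta\geq z^2/\delta+(n-1)$. Consequently,
\begin{equation}\label{sum}
\Sigma_k(z)\leq C\,\delta^{-k/2}\exp\Big(-\frac{z^2}{C_0\,\delta}\Big)\qquad\text{for }z\geq\delta^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2} and Corollary \ref{cor}]
Take $T=\max I$ and $\delta_2=0$, so that $\delta=\delta_1^{1/2}$ and $M=F_2$. Choosing the sign for which $\pm z_1=|z_1|$, we have $p(z_1,z_2)=(\partial_1\partial_2\Phi^\pm)(|z_1|,z_2)$. By \eqref{incr}, the centered Gaussian variable $F_1$ has variance at most $C$. Hence, for some $C_1=C_1(T)$,
\[
\P\{\pm F_1>|z_1|\}^{1/4}\leq e^{-2z_1^2/C_1}\leq C\,(|z_1|^{-1/4}\wedge1)\,e^{-z_1^2/C_1}.
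\]
Since $s_0\geq\min I>0$, the theorem follows from Proposition \ref{main}(a) with $j=k=1$ and from \eqref{sum}. Integrating over $z_1$ gives the corollary for almost every $z_2\geq\delta_1^{1/4}$, and hence for all such $z_2$ by continuity of $p_{F_2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Take $s_0=0$, so that $p_0=-\Psi'$. Apply Proposition \ref{main}(b) and \eqref{sum} with $k=1$.
\end{proof}

\begin{remark}
(a) Other values of $j$ and $k$ show that all derivatives of the densities obey bounds of the same form. Each derivative in $z_2$ or $z$ costs one more factor $\delta^{-1/2}$.

(b) The proof also applies to \eqref{she} on the whole line, with $J$ any compact interval. The estimate \eqref{incr} holds there, and so does \eqref{duh} when $\varphi$ has compact support in $x$. It suffices to take $\chi\in C_c^\infty(\R)$ equal to $1$ on $J$, and $\ell=\delta$.
\end{remark}

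\end{document}
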